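\documentclass[11pt]{article}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
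\newcommand{\cX}{\mathcal{X}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}

\title{Atkin scalar products and superspecial points\\ on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Atkin and Kaneko--Zagier from curves to orthogonal Shimura varieties of every dimension, including Hilbert modular surfaces, the Siegel threefold and the moduli spaces of K3 surfaces. We prove that the sum over the superspecial points in characteristic~$p$ of a modular function with poles on special divisors is the reduction of a linear functional in characteristic zero. The functional depends on~$p$ only through a congruence class, and the poles may have multiplicity up to~$p-3$. It follows that the superspecial locus is cut out by the null vectors modulo~$p$ of the associated Gram matrices. For curves of genus two, one explicit scalar product on the ring of Igusa invariants determines the superspecial curves in all large characteristics.
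\end{abstract}

The supersingular elliptic curves of all characteristics can be recovered from one linear functional on~$\Q[J]$. For a polynomial~$f$ in the modular invariant~$J$, let~$\psi_A(f)$ be the constant term of the $q$-expansion of~$f\cdot E_2$, so that $\psi_A(1)=1$ and $\psi_A(J)=720$.

\begin{theorem*}[Atkin, Kaneko--Zagier~\cite{KZ}]
Let $A_n(J)$ be the monic orthogonal polynomials of the scalar product $\langle f,g\rangle=\psi_A(fg)$. If $n_p$ is the number of supersingular $J$-invariants in characteristic~$p$, then $A_{n_p}$ is $p$-integral, and these invariants are the roots of its reduction.
\end{theorem*}

The reason is a version with weights of the Eichler--Deuring mass formula:
\begin{equation}\label{eq:ell}
\sum_{E/\Fb\text{ supersingular}}\frac{f(J(E))}{|\Aut E|}\;\equiv\;-\frac{\psi_A(f)}{24}\mod p\qquad(f\in\Z[J],\ p\ge5).
\end{equation}

The theorem was carried over to other modular curves by Tsutsumi~\cite{Ts} and Sakai~\cite{Sa}, and to Hecke triangle curves by Lane~\cite{Lane}. Bogo and Li~\cite{BL}, whose paper is our starting point, proved it for non-compact curves of genus zero in Hilbert modular varieties. In all these works the base is a curve, and the proofs depend on this: the points to be described form the divisor of a Hasse invariant, and the moments are the coefficients of its logarithmic derivative at a cusp. On a moduli space of dimension~$n>1$ the superspecial points have codimension~$n$, and the divisors on which one allows poles pass through a growing number of them. For such spaces we know of two kinds of earlier results. There are mass formulas, that is, the case $f=1$ of~\eqref{eq:ell}; see~\cite{IKO} for genus two and~\cite{EvdG} for K3 surfaces. And there are equations which have to be formed anew for each~$p$, such as the entries of the Cartier--Manin matrix~\cite{IKO,HY}.

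We show that Atkin's phenomenon occurs in every dimension. The simplest new case is that of curves of genus two. Such a curve is \emph{superspecial} if its Jacobian is isomorphic to a product of supersingular elliptic curves. Let~$\chi$ be Igusa's cusp form of weight~$10$, normalized as in Section~\ref{sec:g2}. Let~$P_i$ be the group of quotients~$F/\chi^i$, where~$F$ is a Siegel modular form of weight~$10i$ on~$\mathrm{Sp}_4(\Z)$ with integer Fourier coefficients. The~$P_i$ span the coordinate ring~$\Q[\mathsf{M}_2]$ of the moduli space of curves of genus two.

\begin{theorem}\label{thm:g2}
There is a linear functional $\psi\colon\Q[\mathsf{M}_2]\to\Q$ with $\psi(1)=1$, given by formula~\eqref{eq:psi2} below, with the following properties.
\begin{enumerate}
\item If $p\ge7$ is prime and $f\in P_i$ with $2i\le p-3$, then $\psi(f)$ is $p$-integral and
\[
\sum_{C/\Fb\text{ superspecial}}\frac{f(C)}{|\Aut C|}\;\equiv\;-\frac{\psi(f)}{960}\mod p\,.
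\]
\item For every sufficiently large prime~$p$, the superspecial curves of genus two over~$\Fb$ are exactly the common zeros of the functions
\[
\bigl\{f\in P_{\lceil p/9\rceil}\;:\;\psi(fg)\equiv0\bmod p\ \text{ for all }g\in P_{\lceil p/3\rceil}\bigr\}\,.
\]
\end{enumerate}
\end{theorem}

For instance, the weighted average of~$E_4E_6/\chi$ over the superspecial curves of genus two equals~$50400$ in every characteristic~$p\ge7$.

Now let~$M$ be a Shimura variety attached to a rational quadratic space of signature~$(n,2)$, defined over a number field~$K$. Let~$D\subset M$ be a special divisor and put $U=M\smallsetminus D$; the definitions are in Sections~\ref{sec:fam} and~\ref{sec:forms}. For $f\in\cO(U)$, let~$\mu(f)$ be the largest multiplicity of the polar divisor of~$f$ at a point of~$M$.

\begin{theorem}\label{thm:mass}
There are an integer~$N$ and $K$-linear functionals $\psi_a\colon\cO(U)\to K$, for $a\in(\Z/N\Z)^\times$, with the following property. Let~$\fp$ be a prime of~$K$ above a prime $p\equiv a\bmod N$, and let $f\in\cO(U)$ be $\fp$-integral with $\mu(f)\le p-3$. Then $\psi_a(f)$ is $\fp$-integral and
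\begin{equation}\label{eq:mass}
\sum_{x\in U(\Fb)\text{ superspecial}}f(x)\;\equiv\;\psi_a(f)\mod\fp\,.
\end{equation}
\end{theorem}

We call $\langle f,g\rangle_a=\psi_a(fg)$ the \emph{Atkin scalar products} of~$U$. The equations of the superspecial locus have degree proportional to~$p$, so it matters that the range in Theorem~\ref{thm:mass} grows linearly with~$p$. Suppose that~$D$ is the zero set of a modular form~$\Delta$ of weight~$k>0$ which vanishes to order at most~$m$ at every point of~$M$. As before, let~$P_i$ consist of the quotients~$F/\Delta^i$, where~$F$ is a modular form of weight~$ik$ defined over~$\cO_K[1/N]$.

\begin{theorem}\label{thm:gram}
Let $n\ge1$. After enlarging~$N$, there is a constant~$c$ with the following property. Let~$\fp$ lie above $p\equiv a\bmod N$, and suppose that $(i+j)m\le p-3$ and $jk\ge np+c$. Then $\langle\,,\rangle_a$ is $\fp$-integral on $P_i\times P_j$, and its reduction modulo~$\fp$ satisfies:
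\begin{enumerate}
\item its kernel in $P_i/\fp P_i$ consists of the functions which vanish at all superspecial points of~$U$;
\item if $ik\ge p+c$, this kernel generates the ideal sheaf of these points;
\item if $ik\ge np+c$, its rank is the number of these points.
\end{enumerate}
On every~$M$ there are forms~$\Delta$ with special divisor and $k>2nm$. For such a form all the inequalities can be met for every large~$p$.
\end{theorem}

We make three comments. First, the superspecial points on~$D$ lie on orthogonal Shimura varieties of smaller dimension, and Theorem~\ref{thm:gram} applies to these in turn. Thus finitely many scalar products in characteristic zero determine the whole superspecial locus of~$M$ for almost all primes (Corollary~\ref{cor:all}). Second, the dependence on~$a$ is through Legendre symbols, and it cannot be avoided in general, since a CM point on~$D$ is superspecial for half of the primes. Third, there are limits to what we prove. We do not claim that the scalar products are positive definite, and Gram matrices therefore take the place of a distinguished sequence of monic polynomials. The method needs special divisors, so it does not reach Hilbert modular varieties of dimension at least three or Siegel varieties of genus at least three.

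The proof of Theorem~\ref{thm:mass} is an induction on the dimension. In characteristic~$p$ there is a curve~$Z$ through all the superspecial points. The residue theorem on~$Z$ replaces the sum over~$U$ by a sum of residues at the superspecial points of~$D$. At such a point the branches of~$Z$ are indexed, for $n\ge3$, by the $\F_p$-points of a quadric, and each agrees to order~$p$ with a straight line in the period domain. Each residue is therefore a value of a rational function that exists in characteristic zero (Section~\ref{sec:period}). The sum of these values over the quadric depends on~$p$ only through Legendre symbols (Section~\ref{sec:sums}). The result is a modular function on a stratum of~$D$, with poles no worse than those of~$f$.

Two of the tools are borrowed. The use of flags in de Rham cohomology, and of period coordinates up to order~$p$, is due to Ogus~\cite{Og} and Ekedahl--van der Geer~\cite{EvdG}; for the Siegel threefold, $Z$ is the union of the families of Moret-Bailly~\cite{MB}. The forms~$\Delta$ are quasi-pullbacks of Borcherds products~\cite{Bo,BKPS}.

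Theorem~\ref{thm:gram} is deduced in Section~\ref{sec:gram}. In Section~\ref{sec:ex} we recover the elliptic case, prove Theorem~\ref{thm:g2}, and test it in characteristics~$11$ and~$13$.

\section{Families of abelian varieties over orthogonal Shimura varieties}\label{sec:fam}

Let $(V,Q)$ be a quadratic space over~$\Q$ of signature~$(n,2)$, with $n\ge0$. Put $[x,y]=Q(x+y)-Q(x)-Q(y)$, and let~$\det V$ be the Gram determinant of a fixed basis. Let~$\cD$ be a connected component of
\[
\{z\in\pro(V_\C)\;:\;Q(z)=0,\ [z,\bar z]<0\}\,.
\]
By an \emph{orthogonal Shimura variety} we mean a geometric component $M=\Gamma\backslash\cD$ of the Shimura variety of~$\mathrm{GSpin}(V)$ at a neat level. It has a smooth model~$\cM$ over a ring $R=\cO_K[1/N]$, with~$N$ even. We shall enlarge~$K$ and~$N$ finitely many times, in a way which depends only on~$M$ and on a given divisor. The letter~$\fp$ denotes a maximal ideal of~$R$, $p$~its residue characteristic, and~$\cM_{\bar\fp}$ the corresponding fiber over~$\Fb$.

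We use the following standard facts. For (A) and (C) see \cite{Ki}, \cite[\S\S3--4]{MP} and \cite[\S2]{AGHM}. Fact (B) describes the $F$-zip attached to the representation~$V$ by the $\mathrm{GSpin}(V)$-zip of~\cite[\S2]{Zh}.

\begin{enumerate}[label=(\Alph*),wide=0pt]
\item The Kuga--Satake abelian scheme $\cX\to\cM$ defines a finite morphism from~$\cM$ to a Siegel moduli scheme. Put $\cH=H^1_{\mathrm{dR}}(\cX/\cM)$. There is a subbundle $\cV\subset\mathrm{End}(\cH)$ of rank~$n+2$, horizontal for the Gauss--Manin connection~$\nabla$, on which $v\circ v=Q(v)$ is a non-degenerate quadratic form. It contains an isotropic line subbundle~$\omega$ such that~$\omega\cH$ is the Hodge filtration. The Kodaira--Spencer map $T_{\cM}\to\mathrm{Hom}(\omega,\omega^\perp/\omega)$ is an isomorphism. Modular forms of weight~$k$ are sections of~$\omega^k$.

\item On $\cM_{\bar\fp}$, the $p$-linear Frobenius~$F$ of a fiber of~$\cH$ has kernel~$\omega\cH$ and image~$\ob\cH$, where $\ob\subset\cV$ is a horizontal isotropic line subbundle, the \emph{conjugate line}. There are horizontal isomorphisms
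\[
(\cV/\omega^\perp)^{(p)}\simeq\ob\,,\qquad\varphi\colon(\omega^\perp/\omega)^{(p)}\simeq\ob^\perp/\ob\,,\qquad\omega^{(p)}\simeq\cV/\ob^\perp\,,
\]
compatible with the bilinear forms, where Frobenius pullbacks carry their canonical connection. Viewing~$\varphi$ as a $p$-linear map, one has $F(vh)=\varphi(v)F(h)$ for $v\in\omega^\perp$. Since $\mathrm{GSpin}(V)$ acts trivially on~$\bigwedge^{n+2}V$, the three maps together fix the generator of~$\bigwedge^{n+2}\cV$ given by the basis of~$V$.

\item For a positive definite subspace $W\subset V$, the points of~$\cD$ orthogonal to~$W$ uniformize an orthogonal Shimura variety~$M_W$ for~$W^\perp$. After enlarging~$K$ and~$N$, there is a finite unramified morphism $\cM_W\to\cM$. The pullback of~$\cV$ is the orthogonal sum of~$W\otimes\cO$ and the bundle~$\cV_W$ of~$\cM_W$, compatibly with the structures in (A) and~(B). The vectors of a lattice in~$W$ are horizontal and fixed by~$\varphi$.

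\item Let $n\in\{1,2\}$. If~$V$ is anisotropic, then~$M$ is projective. Otherwise~$M$ is a modular curve, a Hilbert modular surface, or an \'etale quotient of a product of two modular curves, and~$\cX$ is isogenous to a power of the usual universal family.
\end{enumerate}

A point $x\in\cM(\Fb)$ is \emph{superspecial} if $\ob_x=\omega_x$. This says that the kernel and the image of~$F$ coincide. By a theorem of Oort~\cite{Oo}, it is equivalent to~$\cX_x$ being a product of supersingular elliptic curves. Let $\Sigma\subset\cM_{\bar\fp}$ be the zero scheme of the map $\ob\to\cV/\omega$. For $x\in\Sigma$ the map~$\varphi$ is a $p$-linear automorphism of $\omega_x^\perp/\omega_x$. Its fixed vectors form a quadratic space~$T_x$ of dimension~$n$ over~$\F_p$.

\begin{lemma}\label{lem:ssp}
The scheme~$\Sigma$ is finite and reduced. For $x\in\Sigma$ one has $\leg{\det T_x}=-\leg{-\det V}$. If $n=0$, the point $\cM_{\bar\fp}$ is superspecial if and only if $\leg{-\det V}=-1$.
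\end{lemma}

\begin{proof}
Along a tangent vector to~$\Sigma$ the line $\omega=\ob$ is horizontal, so the vector is zero by~(A).

Let $x\in\Sigma$. Choose $e\in\omega_x$ and an isotropic $e'\in\cV_x$ with $[e,e']=1$. The outer maps in~(B) send~$e'$ to~$be$ and~$e$ to~$b^{-1}e'$, for some scalar~$b$, so they change the sign of~$e\wedge e'$. Write the fixed generator of $\bigwedge^{n+2}\cV_x$ as $c\,e\wedge e'\wedge\tau$, where~$\tau$ is the wedge of a basis of~$T_x$. Then $c^p=-c$, so~$c^2$ is a non-square in~$\F_p$, and $\det V=-c^2\det T_x$. If $n=0$ and~$x$ is not superspecial, then~$\ob_x$ is spanned by~$e'$. In that case $e\wedge e'$ is fixed, and $\det V=-c^2$ with $c\in\F_p$.
\end{proof}

\section{Modular forms with special divisor}\label{sec:forms}

A \emph{special divisor} $D\subset M$ is the image of the hyperplanes $\delta^\perp\subset\cD$, where~$\delta$ runs over finitely many $\Gamma$-orbits of vectors of~$V$ with $Q(\delta)>0$. We keep one vector~$\delta$ for each hyperplane. Finitely many hyperplanes pass through a point of~$\cD$, and their vectors span a positive definite space~$W$. The $\Gamma$-orbits of these spaces divide~$M$ into finitely many smooth strata, the open one being $U=M\smallsetminus D$.

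The hyperplanes with $\delta\notin W$ cut out a special divisor on~$M_W$. Its complement~$U_W$ is a finite \'etale cover of the stratum of~$W$, of some degree~$\kappa_W$. Along~$U_W$ the divisor~$D$ has one smooth branch for each $\delta\in W$, namely the image of~$M_{\Q\delta}$. We enlarge~$K$ and~$N$ so that this description holds over~$R$, for models~$\cU$ and~$\cU_W$, and so that all $\kappa_W$, $Q(\delta)$ and $\det W^\perp$ are units. A function on~$U$ is \emph{$\fp$-integral} if it is regular on $\cU\otimes R_\fp$.

Besides~$\mu(f)$ we need a second measure of the poles of $f\in\cO(U)$. Let~$\ord_x$ be the order of vanishing at $x\in M(\C)$, extended to meromorphic functions as a valuation. Let~$\nu(f)$ be the least integer $\nu\ge0$ such that $\ord_xf\ge-\nu$ for all $x\in M(\C)$. Then $\nu(f)\le\mu(f)$.

Let~$\Delta$ be a modular form of weight~$k$ with zero set~$D$. Write~$k_\delta$ for its order along~$\delta^\perp$, and put $m(\Delta)=\max_x\ord_x\Delta$. The \emph{quasi-pullback} of~$\Delta$ to~$M_W$ is the restriction~$\Delta_W$ of $\Delta/\prod_{\delta\in W}[\delta,\cdot\,]^{k_\delta}$; see~\cite{BKPS}. It is a modular form of weight $k+\sum_{\delta\in W}k_\delta$. Its zero set is $M_W\smallsetminus U_W$, and $m(\Delta_W)\le m(\Delta)$.

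\begin{proposition}\label{prop:borch}
Let $n\ge1$. For every special divisor~$D$ and every $C>0$ there is a modular form~$\Delta$ over~$\overline\Q$, of weight $k>C\,m(\Delta)$, whose zero set is a special divisor containing~$D$.
\end{proposition}

\begin{proof}
Let~$\Lambda$ be the even unimodular lattice of signature $(24l+2,2)$. For large~$l$, the Hasse--Minkowski theorem gives an isometric embedding $V\subset\Lambda_\Q$. Let $h=\sum c(i)q^i$ be a weakly holomorphic modular form of weight~$-12l$ on~$\mathrm{SL}_2(\Z)$ with integer coefficients. By~\cite[Theorem~13.3]{Bo} there is a meromorphic modular form~$\Psi_h$ for~$\Lambda$, with a character of finite order, of weight~$c(0)/2$ and with divisor $\sum c(-Q(\delta))\,\delta^\perp$. The sum is over the positive vectors $\delta\in\Lambda$ up to sign.

Write~$\Delta_{12}$ for the elliptic discriminant. If $h_0=\Delta_{12}^{-l}J^r$ with~$r$ large, then~$\Psi_{h_0}$ is holomorphic and vanishes on one hyperplane from each orbit defining~$D$. For a prime $\ell>l$ put $h_\ell=\ell^{12l+1}\,\Delta_{12}^{-l}|T_\ell$. Its principal part is that of~$\Delta_{12}^{-l}$ with~$q$ replaced by~$q^\ell$, and its constant term is at least~$\ell^{12l+1}$. The vectors of~$\Lambda$ orthogonal to a point of the period domain form a positive definite even lattice of rank at most~$24l+2$. A sphere of radius~$O(\sqrt\ell)$ contains $O(\ell^{12l+1/2})$ points of such a lattice, uniformly, since their mutual distances are at least one. Hence $\Psi_{h_0}\Psi_{h_\ell}$ is holomorphic, has weight at least~$\ell^{12l+1}/2$, and vanishes to order $O(\ell^{12l+1/2})$ at every point.

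Take~$\ell$ large and form the quasi-pullback to~$\cD$. It is modular for a subgroup of finite index in~$\Gamma$. Let~$\Delta$ be the product of its translates over the cosets. Neither operation lowers the ratio of the weight to the largest order of vanishing. The divisor of~$\Delta$ on the Baily--Borel compactification is defined over~$\overline\Q$, so a constant multiple of~$\Delta$ is too.
\end{proof}

\subsection{Period coordinates}\label{sec:period}

Suppose that~$D$ is the zero set of a form~$\Delta$ of weight $k>0$. We may assume that~$k$ is a unit in~$R$ and that~$\Delta$ generates~$\omega^k$ on~$\cU$. Fix a stratum, with space~$W$. On a small affine open subset $\mathrm{Spec}\,A\subset\cU_W$, choose a generator~$e$ of~$\omega$ and an isotropic section~$e'$ of~$\cV_W$ with $[e,e']=1$. The orthogonal complement of~$e$ and~$e'$ in~$\cV$ is
\[
T=(W\otimes A)\oplus T'\simeq\omega^\perp/\omega\,,\qquad T'\subset\cV_W\,.
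\]

Consider the formal neighbourhood in~$\cM$ of a variable point of~$\mathrm{Spec}\,A$, that is, the completion of $\mathrm{Spec}\,A\times_R\cM$ along the graph. Let~$I$ be the ideal of the graph. Over $A\otimes\Q$, parallel transport trivializes~$\cV$ on this neighbourhood, and~$\omega$ has a unique generator of the form
\[
s=e+w-Q(w)e'\,,\qquad w\in T\otimes I\,.
\]
By~(A), the components of~$w$ are formal coordinates. The branches of~$D$ are the hyperplanes $[\delta,w]=0$ with $\delta\in W$. Thus $\Delta=\Delta_0(w)s^k$, where~$\Delta_0$ is a unit times $\prod[\delta,w]^{k_\delta}$.

Modulo~$I^p$, Taylor's formula for parallel transport has denominators prime to~$p$. Hence there are $\fp$-integral coordinates~$\tilde w$, and a $\fp$-integral generator~$\tilde s$ of~$\omega$, which agree with~$w$ and~$s$ modulo~$I^p$.

\begin{definition}
For $f\in\cO(U)$, and $u\in T$ outside the hyperplanes $[\delta,u]=0$, put
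\[
g^0_f(u)=\Res_{t=0}f(tu)\frac{dt}{t}\,,\qquad g^1_f(u)=\frac1k\Res_{t=0}f(tu)\,d\log\Delta_0(tu)\,,\qquad g_f=g^0_f+g^1_f\,.
\]
\end{definition}

Let $m_\delta\ge0$ be the order of the pole of~$f$ along~$\delta^\perp$. Each of the three functions has the form
\begin{equation}\label{eq:shape}
\frac{P(u)}{\prod_{\delta\in W}[\delta,u]^{m_\delta}}\,,\qquad P\text{ a homogeneous polynomial of degree }\sum_{\delta\in W}m_\delta\le\mu(f)\,.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}[wide=0pt]
\item The restriction of~$g_f$ to the isotropic vectors of $\omega^\perp/\omega$ does not depend on the choice of~$e$ and~$e'$.
\item Let~$f$ be $\fp$-integral with $\nu(f)\le p-3$. Then the numerators of~$g^0_f$ and~$g^1_f$ are $\fp$-integral. Let~$\gamma(t)$ be a formal curve in~$\cM_{\bar\fp}$, centered at a point of~$\mathrm{Spec}\,A$, such that $\tilde w(\gamma)\equiv tu\bmod t^p$ and $[\delta,u]\ne0$ for all $\delta\in W$. Then~$\gamma^*f$ has a pole of order at most~$\nu(f)$, and in~$\Fb$ one has
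\[
\Res\gamma^*f\,\frac{dt}{t}=g^0_f(u)\,,\qquad\frac1k\Res\gamma^*\bigl(f\,d\log(\Delta/\tilde s^k)\bigr)=g^1_f(u)\,.
\]
\item Near any point $y\in M_W(\C)$ one can choose $e$, $e'$ and an isometric trivialization of~$T'$ such that the coefficients of the numerator of~$g_f$ have order at least~$-\nu(f)$ at~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[wide=0pt]
\item If $Q(u)=0$, then $s(tu)=e+tu$ parametrizes the projective line of the isotropic plane $\Pi=\langle e,u\rangle$. Along this line let $\xi\colon\omega\to\Pi/\langle e\rangle$ be the projection. Then $\xi^{\otimes k}(\Delta)=t^k\Delta_0(tu)\,u^{\otimes k}$. So $g_f(u)$ is the residue of $\frac1kf\,d\log\xi^{\otimes k}(\Delta)$, which involves no choices.

\item Consider series $\sum_{j\ge j_0}h_j(\tilde w)$, where~$h_j$ is homogeneous of degree~$j$ and is a $\fp$-integral polynomial divided by a product of the forms~$[\delta,\tilde w]$. They form a ring. The branch~$\delta$ has a $\fp$-integral equation with linear term~$[\delta,\tilde w]$, and this equation is invertible in the ring. Hence~$f$ lies in the ring and~$\Delta/\tilde s^k$ is a unit of it. The series of~$f$ starts in degree at least~$-\nu(f)$, as can be checked at the complex points of~$\mathrm{Spec}\,A$.

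A substitution $\tilde w=w+O(w^p)$ alters a term of degree~$j$ by terms of degree at least~$j+p-1$. It therefore preserves the terms of~$f$ of degree at most zero, and it multiplies~$\Delta/\tilde s^k$ by a series $1+(\text{terms of degree}\ge p-1)$. Replacing~$\tilde s$ by~$s$ has an effect of the same kind. These changes do not affect the two residues, which can thus be computed from~$\tilde w$ and~$\tilde s$. This proves integrality. The same argument applies in characteristic~$p$ to the substitution $\tilde w=tu+O(t^p)$, and it gives the remaining assertions.

\item Choose $e$ spanning a lift of~$y$ and $e'\in W^\perp\otimes\C$, and use~$w$ as an analytic coordinate on~$\cD$. The nearby points of~$M_W$ are the vectors $w'\in T'$. Translation by~$w'$ is induced by an isometry of~$V_\C$ fixing~$e'$ and~$W$. So the period coordinate at~$w'$ for the pair $(s(w'),e')$ is $w-w'$, and there $g_f(u)$ is the constant term in~$t$ of
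\[
f(w'+tu)\cdot\Bigl(1+\frac tk\,\frac{\partial}{\partial t}\log\Delta_0(w'+tu)\Bigr)\,.
\]
As a function of~$w'$, the coefficient of~$t^i$ has order at least $-\nu(f)-i$ at $w'=0$ in the first factor, and order at least~$-i$ in the second. The claim follows.\qedhere
\end{enumerate}
\end{proof}

\section{Superspecial locus and Atkin functionals}\label{sec:main}

\subsection{Sums over quadrics}\label{sec:sums}

Let~$W$ be a non-zero positive definite quadratic space over~$\Q$, and let $\ell_1,\dots,\ell_s$ be non-zero linear forms which span its dual. Fix a lattice in~$W$. Let~$H$ be the ring generated over~$\Z[1/N]$ by the quotients~$\ell_i/\ell_j$, and let~$H_\mu$ be the span of the products of at most~$\mu$ such quotients. If~$N$ is sufficiently divisible, then~$H_\mu$ contains every quotient $P/\prod\ell_i^{m_i}$ in which~$P$ is a form over~$\Z[1/N]$ of degree $\sum m_i\le\mu$.

\begin{lemma}\label{lem:arr}
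Let~$N$ be sufficiently divisible. For $a\in(\Z/N\Z)^\times$ and $j\in\{0,1,2\}$ there is a linear map $L_{j,a}\colon H\to\Z[1/N]$ such that
\[
\sum_{\substack{u\in\pro(W)(\F_p)\\ \ell_1(u)\cdots\ell_s(u)\ne0}}h(u)\,Q(u)^{j(p-1)/2}\;\equiv\;L_{j,a}(h)\mod p
\]
for all primes $p\equiv a\bmod N$ and all $h\in H_{p-2}$.
\end{lemma}

\begin{proof}
It suffices to find, for each $h\in H_\mu$, an element of~$\Z[1/N]$ which is congruent to the sum for all primes $p\ge\mu+2$ in the class~$a$. By Dirichlet's theorem such an element is unique, hence linear in~$h$.

Suppose that some forms in the denominator of~$h$ satisfy a relation $\ell_{i_0}=\sum_{i>i_0}c_i\ell_i$. Multiplying~$h$ by $1=\sum c_i\ell_i/\ell_{i_0}$ moves one factor of the denominator to a smaller index and preserves its degree. This process terminates. So we may assume that $h=u^{\alpha}$ is a Laurent monomial in coordinates $u_1,\dots,u_r$ chosen among the~$\ell_i$, where $\sum\alpha_i=0$ and the positive~$\alpha_i$ add up to at most $\mu\le p-2$. The other hyperplanes stratify the torus $u_1\cdots u_r\ne0$. The sums over the smaller strata are sums of the same kind for proper subspaces of~$W$. By induction on~$r$ we may therefore sum over the whole torus.

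That sum is $(-1)^{r-1}$ times the sum of the coefficients of the monomials $u^{(p-1)\beta}$, $\beta\in\Z^r$, in $u^\alpha Q^{j(p-1)/2}$. Since $\alpha_i>-(p-1)$, only vectors with $\beta_i\ge0$ and $\sum\beta_i=j$ occur. The case $j=0$ is clear. Up to permuting the coordinates, two cases remain.

Let $\beta=(j,0,\dots,0)$. Set $u_1=1$ and write $Q=Q_1\cdot(1+y)$, where $Q_1\in\Q^\times$ and~$y$ has no constant term. We need the coefficient of a monomial of degree less than~$p$ in $Q^{j(p-1)/2}$. Modulo~$p$ it equals $\leg{Q_1}^j$ times the same coefficient of $(1+y)^{-j/2}$.

Let $j=2$ and $\beta=(1,1,0,\dots,0)$. Set $u_1=x$, $u_2=1$ and $v=(u_3,\dots,u_r)$, and put $q(x)=Q(x,1,0)=q_2x^2+q_1x+q_0$. By positivity, $q$ has two distinct non-real roots $\theta$ and $\bar\theta$. We may assume that $b=-(\alpha_3,\dots,\alpha_r)$ has no negative entry, since otherwise the coefficient is zero. Let $\rho(x)\in\Q(x)$ be~$x^{\alpha_1}$ times the coefficient of~$v^b$ in~$1/Q$. Its finite poles are among $0,\theta,\bar\theta$ and have order less than~$p$, and $\rho=O(x^{p-4})$ at infinity. In degrees less than~$p$ in~$v$ one has $Q^{p-1}\equiv q(x^p)/Q\bmod p$. By the residue theorem, the required coefficient is congruent to
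\[
\Res_0\,(q_2x^p+q_1+q_0x^{-p})\rho\,dx\;\equiv\;q_1\Res_0\rho\,dx-q_0\bigl(\theta^{-p}\Res_\theta\rho\,dx+\bar\theta^{-p}\Res_{\bar\theta}\rho\,dx\bigr)\,.
\]
Here~$\theta^p$ is congruent to~$\theta$ or to~$\bar\theta$, according to the value of $\leg{q_1^2-4q_0q_2}$.

Only finitely many subspaces and coordinate systems occur. So one integer~$N$ accounts for all the denominators and determines all the Legendre symbols.
\end{proof}

Now let~$T'$ be a non-degenerate quadratic space of dimension~$d$. Let $g=P/\prod\ell_i^{m_i}$ be a function of $(u,u')\in W\oplus T'$, where~$P$ is homogeneous of degree~$\sum m_i$. For $d\in\{1,2\}$ we define a function~$g^\natural$ on~$W$ as follows. If $d=1$, keep the terms of~$P$ which are even in~$u'$. If $d=2$, choose coordinates with $Q(u')=xy$, after a quadratic extension if necessary, and keep the terms in which~$x$ and~$y$ have the same exponent. What remains is a polynomial in~$u$ and~$Q(u')$, and we substitute $Q(u')=-Q(u)$. The result depends only on the restriction of~$g$ to the isotropic vectors.

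\begin{lemma}\label{lem:quadric}
Let~$T'$ be defined over~$\F_p$, where $p\equiv a\bmod N$. Let~$P$ have coefficients in~$\Fb$ and degree at most~$p-2$. The sum of~$g$ over the isotropic lines of $W_{\F_p}\oplus T'$ on which no~$\ell_i$ vanishes equals
\[
\begin{cases}
0&\text{if }d\ge3\,,\\[2pt]
-\leg{-\det T'}L_{0,a}(g^\natural)&\text{if }d=2\,,\\[2pt]
L_{0,a}(g^\natural)+\leg{-2\det T'}L_{1,a}(g^\natural)&\text{if }d=1\,,\\[2pt]
L_{0,a}(g)-L_{2,a}(g)&\text{if }d=0\,.
\end{cases}
\]
\end{lemma}

\begin{proof}
Fix a representative~$u$ of a point of~$\pro(W)(\F_p)$, put $c=-Q(u)$, and sum first over the~$u'$ with $Q(u')=c$. If $d\ge3$, we are summing over~$\F_p^d$ the polynomial $P(u,u')\bigl(1-(Q(u')-c)^{p-1}\bigr)$. Its degree is less than~$3(p-1)$, so the sum vanishes. If $d=2$, the cyclic group~$\mathrm{SO}(T')$ has order~$p\pm1$ and acts on~$x^iy^j$ by a non-trivial character when $0<|i-j|\le p-2$. So only the terms with $i=j$ contribute. The number of solutions~$u'$ is congruent to $-\leg{-\det T'}$ for every~$c$, including $c=0$. If $d=1$, there are $1+\leg{2c\det T'}$ solutions, and the odd terms cancel. If $d=0$, the condition $c=0$ has indicator function $1-c^{p-1}$. Now sum over~$u$ and apply Lemma~\ref{lem:arr}.
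\end{proof}

\subsection{A curve through the superspecial points}\label{sec:curve}

Let $n\ge2$. Let~$Z$ be the scheme of pairs~$(x,\Pi)$, where $x\in\cM_{\bar\fp}$ and $\Pi\subset\cV_x$ is an isotropic plane such that
\[
\omega\subset\Pi\,,\qquad\ob\subset\Pi\,,\qquad\text{and, if }n\ge3\,,\quad\varphi\bigl((\Pi/\omega)^{(p)}\bigr)=\Pi/\ob\,.
\]
Let $\pi\colon Z\to\cM_{\bar\fp}$ be the projection, and let $\xi\colon\omega\to\Pi/\ob$ be the natural map of line bundles on~$Z$.

\begin{proposition}\label{prop:Z}
\begin{enumerate}[wide=0pt]
\item The scheme~$Z$ is smooth of pure dimension one, the map~$\pi$ is unramified, and~$\Pi$ is horizontal.
\item The zeros of~$\xi$ are the points above~$\Sigma$, and they are simple. The points above $x\in\Sigma$ correspond to the two isotropic lines of $\omega_x^\perp/\omega_x$ if $n=2$, and to the isotropic lines of~$T_x$ if $n\ge3$. In the second case their number is congruent to~$1$ modulo~$p$.
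\item Let $(x,\Pi)\in Z$ with $x\in D$. The component of~$Z$ through this point is not mapped into~$D$ if and only if $[\delta,\Pi]\ne0$ for every branch~$\delta$ through~$x$. In that case~$x$ is superspecial.
\item The curve~$Z$ is proper, unless~$M$ is covered by a product of two modular curves.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}[wide=0pt]
\item The pairs with $\ob\subset\Pi$ form a smooth scheme of dimension~$2n-2$. The condition $\omega\subset\Pi$ says that a point of an $n$-dimensional quadric lies on a line in that quadric, which is locally~$n-1$ equations. The last condition says that two points of an $(n-2)$-dimensional quadric coincide, which is~$n-2$ equations. So every component of~$Z$ has dimension at least one.

The line~$\Pi/\ob$ is horizontal on~$Z$. For $n\ge3$ it is the image of a Frobenius pullback under the horizontal map~$\varphi$. For $n=2$ it is one of the two isotropic lines of~$\ob^\perp/\ob$, and both are horizontal. Thus~$\Pi$ is constant along any tangent vector to~$Z$. By~(A), such a vector is determined by the motion of~$\omega$ inside~$\Pi$. Hence the tangent space injects into $\mathrm{Hom}(\omega,\Pi/\omega)$, which is a line in the tangent space of~$\cM_{\bar\fp}$.

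\item Along~$Z$ the line~$\omega$ moves to first order inside~$\Pi$, while~$\ob$ is horizontal. So the zeros of~$\xi$ are simple. The description of the fibers follows from the definition of~$Z$, and the congruence is the Chevalley--Warning theorem.

\item If $[\delta,\Pi]\ne0$, then~$Z$ is transverse to the branch~$\delta$ at this point. Suppose instead that $[\delta,\Pi]=0$. Then $n\ge3$, because a non-degenerate space of rank three has no isotropic plane. The pair~$(x,\Pi)$ comes from a point of the curve~$Z_\delta$ attached to~$\cM_{\Q\delta}$. The component of~$Z_\delta$ through that point maps to~$Z$. For $n\ge4$ this follows from~(C). For $n=3$ one also notes that the condition on~$\varphi$ is open and closed on~$Z_\delta$, since it compares two sections of an \'etale double cover. The map is unramified, so its image is dense in the component of~$Z$ through~$(x,\Pi)$. This component is therefore mapped into~$D$. Finally, if~$x$ is not superspecial, then $\Pi=\omega+\ob$ is orthogonal to~$\delta$ by~(C).

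\item Let $n\ge3$. We claim that~$F$ is nilpotent on~$\cH_x$ for every geometric point $(x,\Pi)$ of~$Z$. This is clear if $\ob_x=\omega_x$. Otherwise let~$v$ span~$\ob_x$. Then~$v$ spans~$\Pi/\omega$, so~$v$ and a lift of~$\varphi(v)$ form a basis of~$\Pi$. Their product in the Clifford algebra is a multiple of~$ev$, where~$e$ spans~$\omega_x$. Hence
\[
F^2\cH_x=F(v\cH_x)=\varphi(v)v\cH_x\subset e\cH_x=\ker F\,.
\]
Thus~$\cX$ has $p$-rank zero on~$Z$. An abelian variety of $p$-rank zero over~$\Fb(\!(t)\!)$ has potentially good reduction, since a toric part would contribute to the $p$-rank. Properness now follows from the finiteness in~(A).

Let $n=2$. By~(D) we may assume that~$M$ is a Hilbert modular surface. On~$Z$ the Hasse invariant $[\omega,\ob]$ vanishes. An abelian surface with real multiplication over~$\Fb(\!(t)\!)$ either has potentially good reduction or is totally degenerate, and in the second case it is ordinary. We conclude as before.\qedhere
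\end{enumerate}
\end{proof}

Let~$\Delta$ be as in Section~\ref{sec:period}, and let~$Z'$ be the union of the components of~$Z$ which are not mapped into~$D$. The connection on~$\Pi/\ob$ defines a rational differential on~$Z'$,
\[
\lambda=\frac1k\cdot\frac{\nabla\xi^{\otimes k}(\Delta)}{\xi^{\otimes k}(\Delta)}\,.
\]
Above~$U$ its poles are the zeros of~$\xi$. They are simple, with residue one.

\begin{lemma}\label{lem:res}
Let~$f$ be $\fp$-integral with $\nu(f)\le p-3$. Let $(x,\Pi)$ be a point of~$Z'$ above the stratum of $W\ne0$, and let~$u$ span~$\Pi/\omega_x$. Then the residue of~$f\lambda$ at~$(x,\Pi)$ is the value of~$g_f(u)$ at a lift of~$x$ to~$\cU_W$.
\end{lemma}

\begin{proof}
On the branch of~$Z'$ at~$(x,\Pi)$, with a uniformizer~$t$, the truncated parallel transport of Section~\ref{sec:period} gives a frame of~$\cV$ which is horizontal modulo~$t^{p-1}$. In this frame every horizontal subbundle is constant modulo~$t^p$. By Proposition~\ref{prop:Z} we thus have $\ob\equiv\langle e\rangle$ and $\Pi\equiv\langle e,u\rangle$ modulo~$t^p$. Since~$\tilde s$ lies in~$\Pi$ and~$\pi$ is unramified, we can choose~$t$ so that $\tilde w\equiv tu\bmod t^p$. Then~$\xi(\tilde s)$ is $t(1+O(t^{p-1}))$ times a generator of~$\Pi/\ob$ which is horizontal modulo~$t^{p-1}$. Hence
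\[
\lambda=\frac{dt}{t}+\frac1k\,d\log(\Delta/\tilde s^k)+O(t^{p-2})\,dt\,,
\]
and Lemma~\ref{lem:local}(2) applies.
\end{proof}

\subsection{The mass formula with weights}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
We argue by induction on~$n$, and we prove in addition that \emph{for $n\le2$ the hypothesis $\nu(f)\le p-3$ suffices}. Write~$S_U(f)$ for the left side of~\eqref{eq:mass}.

We begin with three reductions. First, we may replace~$K$ by a finite Galois extension. Indeed, for~$f$ defined over~$K$ the sum~$S_U(f)$ lies in the residue field of~$\fp$. So~$\psi_a(f)$ is congruent to each of its conjugates over~$K$ modulo infinitely many primes, and it belongs to~$K$. Second, we may pass to a smaller level, which multiplies~$S_U(f)$ by the degree of the cover. Third, for $n\ge1$ we may assume that~$D$ is the zero set of a form~$\Delta$ as in Section~\ref{sec:period}. By Proposition~\ref{prop:borch} there is such a zero set $D'\supset D$, and~$U$ is a union of strata of~$D'$. Restricting~$f$ to one of these strata increases neither~$\mu$ nor~$\nu$, because the branches of~$D$ are hyperplanes in period coordinates. The induction hypothesis therefore covers all the strata except the open one.

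\smallskip
\emph{The case $n=0$.} By Lemma~\ref{lem:ssp} we can take $\psi_a(f)=\frac12\bigl(1-\leg{-\det V}\bigr)f$.

\smallskip
\emph{The case $n=1$.} The bilinear form gives a map $h\colon\omega\to\ob^{\,\vee}$. It vanishes exactly on~$\Sigma$, since~$\cV$ has no isotropic plane. Put
\[
\lambda=\frac1{2k}\cdot\frac{\nabla h^{\otimes k}(\Delta)}{h^{\otimes k}(\Delta)}\,.
\]
Near a point~$x$ write $\tilde w=tu$, and use the frame from the proof of Lemma~\ref{lem:res}. If~$x$ is superspecial, then $\ob\equiv\langle e\rangle$ modulo~$t^p$, so $h(\tilde s)=-Q(u)t^2+O(t^p)$ and
\[
\lambda=\frac{dt}t+\frac1{2k}\,d\log(\Delta/\tilde s^k)+O(t^{p-3})\,dt\,.
\]
The residue of~$f\lambda$ is then~$f(x)$ if $x\notin D$, and $g^0_f+\frac12g^1_f$ if $x\in D$, by Lemma~\ref{lem:local}(2). If $x\in D$ is not superspecial, then~$\ob_x$ is the second isotropic line~$\langle e'\rangle$ of the plane~$\cV_{W,x}$. So $h(\tilde s)=1+O(t^p)$, and the residue is~$\frac12g^1_f$. By Lemma~\ref{lem:ssp}, the class~$a$ decides which case occurs at each point of~$D$.

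If~$M$ is a modular curve, then~$h$ is the square of the Hasse invariant up to a constant, under the isomorphism $\ob^{\,\vee}\simeq\omega^{(p)}$. At a cusp let~$s$ be the generator of~$\omega$ given by the Tate curve. The Hasse invariant has constant $q$-expansion, so~$h(s)$ is horizontal. The residue of~$f\lambda$ at the cusp is thus the reduction of the $\fp$-integral number
\begin{equation}\label{eq:cusp}
\frac1{2k}\Res_{q=0}f\,d\log(\Delta/s^k)\,.
\end{equation}
Define $-\psi_a(f)$ as the sum of these expressions over the points of~$D$ and the cusps. The residue theorem gives~\eqref{eq:mass}.

\smallskip
\emph{The case $n=2$.} For $W\ne0$ put $\partial_Wf=g_f(u_1)+g_f(u_2)$, where~$u_1$ and~$u_2$ span the two isotropic lines of~$\omega^\perp/\omega$. The values~$[\delta,u_i]$ are units, since~$Q(\delta)$ is a unit. By Lemma~\ref{lem:local}, $\partial_Wf$ is a well-defined $\fp$-integral function on~$U_W$, and $\nu(\partial_Wf)\le\nu(f)$. If~$Z$ is proper, the residue theorem for~$f\lambda$ on~$Z'$, with Proposition~\ref{prop:Z} and Lemma~\ref{lem:res}, gives
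\begin{equation}\label{eq:rec2}
2\,S_U(f)=-\sum_{W\ne0}\kappa_W^{-1}\,S_{U_W}(\partial_Wf)\,.
\end{equation}
Here the sum is over the strata of~$D$, and the previous cases apply to each term.

Otherwise we may assume that $M=Y\times Y$ for a modular curve~$Y$. Then $\cV$, $\omega$ and~$\ob$ are the tensor products of the corresponding objects for the two elliptic curves. The components of~$Z$ are the curves $\{x\}\times Y$ and $Y\times\{x\}$ with~$x$ supersingular, and on each of them~$\xi$ is the Hasse invariant of the moving factor. The components of~$D$ are modular correspondences, so their closures do not meet $Y\times\{c\}$ for any cusp~$c$. Let~$q$ be the parameter at~$c$. Let~$s$ be the product of the Tate differential and a local generator of the Hodge bundle of the first factor. Then
\[
\partial_cf=\frac1k\Res_{q=0}f\cdot\frac{\partial}{\partial q}\log(\Delta/s^k)\,dq
\]
is a $\fp$-integral regular function on~$Y$. As in~\eqref{eq:cusp}, its value at~$x$ is the residue of~$f\lambda$ at~$(x,c)$. So the right side of~\eqref{eq:rec2} acquires the terms $-S_Y(\partial_cf)$, one for each cusp of each factor, and the case $n=1$ applies to these too.

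\smallskip
\emph{The case $n\ge3$.} Let $W\ne0$ and $d=\dim M_W$. Apply Section~\ref{sec:sums} to the forms $[\delta,\cdot\,]$ with $\delta\in W$, extend the maps~$L_{j,a}$ linearly, and put
\[
\partial_{W,a}f=
\begin{cases}
0&\text{if }d\ge3\,,\\[2pt]
\leg{\det W^\perp}L_{0,a}(g_f^\natural)&\text{if }d=2\,,\\[2pt]
L_{0,a}(g_f^\natural)-\leg{2\det W^\perp}L_{1,a}(g_f^\natural)&\text{if }d=1\,,\\[2pt]
L_{0,a}(g_f)-L_{2,a}(g_f)&\text{if }d=0\,.
\end{cases}
\]
After enlarging~$N$, the Legendre symbols depend only on~$a$. By Lemma~\ref{lem:local}(1), $\partial_{W,a}f$ is a well-defined regular function on~$U_W$. Suppose that~$f$ is $\fp$-integral and $\mu(f)\le p-3$. By parts (2) and~(3) of the same lemma, $\partial_{W,a}f$ is $\fp$-integral and $\nu(\partial_{W,a}f)\le\nu(f)\le p-3$.

Let~$x$ be a superspecial point of~$\cU_W$. By~(C) we have $T_x=W_{\F_p}\oplus T'_x$, and Lemma~\ref{lem:ssp} for~$M_W$ gives $\leg{\det T'_x}=-\leg{-\det W^\perp}$. By Proposition~\ref{prop:Z}, the points of~$Z'$ above~$x$ are the isotropic lines of~$T_x$ on which no~$[\delta,\cdot\,]$ vanishes. By Lemma~\ref{lem:res}, formula~\eqref{eq:shape} and Lemma~\ref{lem:quadric}, the residues of~$f\lambda$ at these points add up to $\partial_{W,a}f(x)$. Above a superspecial point~$x$ of~$U$ they add up to~$f(x)$, by Proposition~\ref{prop:Z}(2). There are no other poles, and~$Z'$ is proper. Hence
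\begin{equation}\label{eq:rec}
S_U(f)=-\sum_{\dim M_W\le2}\kappa_W^{-1}\,S_{U_W}(\partial_{W,a}f)\,.
\end{equation}
The cases $n\le2$, in their stronger form, apply to every term on the right. So the functional
\[
\psi_a(f)=-\sum_{\dim M_W\le2}\kappa_W^{-1}\,\psi^{U_W}_a(\partial_{W,a}f)
\]
has the required properties.
\end{proof}

\begin{remark}
The congruences~\eqref{eq:mass} determine~$\psi_a$ uniquely. In particular the iterated residues which define it do not depend on the auxiliary form~$\Delta$.
\end{remark}

\section{Equations of the superspecial locus from Gram matrices}\label{sec:gram}

Let $n\ge1$. After enlarging~$N$, the Baily--Borel compactification of~$M$ has a flat projective model $\cM^*\supset\cM$ over~$R$. We may assume that its fibers are geometrically normal, that the boundary has the same codimension in all of them, and that~$\omega$ extends to an ample line bundle. Put $B_j=H^0(\cM^*,\omega^j)$, so that $P_i=\Delta^{-i}B_{ik}$.

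\begin{lemma}\label{lem:interp}
There is a constant~$c$, independent of~$\fp$, such that:
\begin{enumerate}
\item for $j\ge p+c$, the elements of $B_j\otimes\Fb$ which vanish on~$\Sigma$ generate the ideal sheaf of~$\Sigma$ in~$\cM_{\bar\fp}$;
\item for $j\ge np+c$, the restriction map $B_j\otimes\Fb\to H^0(\Sigma,\omega^j)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose~$j_0$ such that, for $j\ge j_0$, the bundle~$\omega^j$ is globally generated on~$\cM^*$ and the formation of~$B_j$ commutes with base change.

Since $\ob\simeq\omega^{-p}$, the scheme~$\Sigma$ is the zero scheme of a section of $(\cV/\omega)\otimes\omega^p$. Fix~$c_1$ and global sections which generate $(\cV/\omega)^\vee\otimes\omega^{c_1}$ on~$\cM$. Pairing with them gives sections of~$\omega^{p+c_1}$ on~$\cM_{\bar\fp}$ which cut out~$\Sigma$. If the boundary has codimension at least two, these extend to~$\cM^*_{\bar\fp}$ by normality. Otherwise~$M$ is a modular curve or is covered by a product of two. Then the Tate curve extends~$\cV$ and the map $\omega^{-p}\to\cV$ over the boundary divisors. We choose the generating sections regular there, and reach the same conclusion. This proves~(1) for $j\ge p+c_1+j_0$.

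For~(2) we use the classical B\'ezoutian determinant. Embed~$\cM^*$ in~$\pro^r_R$ by a power~$\omega^{j_1}$, in such a way that for every $d\ge1$ the forms of degree~$d$ surject onto~$B_{j_1d}$. Let the ideal of~$\cM^*$ be generated in degrees at most~$c_2$. Let~$d$ be minimal with $j_1d\ge p+c_1+j_0$. Over~$\Fb$, choose affine coordinates $y_1,\dots,y_r$ on a chart containing~$\Sigma$.

Let $x\in\Sigma$. By~(1) and Lemma~\ref{lem:ssp}, there are polynomials $G_1,\dots,G_r$ which vanish on~$\Sigma$ and have independent differentials at~$x$, such that~$n$ of them have degree at most~$d$ and the others have degree at most~$c_2$. Write
\[
G_i(y)=\sum_{l=1}^rG_{il}(y)(y_l-x_l)\,,\qquad\deg G_{il}<\deg G_i\,.
\]
At~$x$ the polynomial $\det(G_{il})$ equals the Jacobian determinant, so it is non-zero. At any other point~$y$ of~$\Sigma$ it vanishes, because $y-x$ lies in the kernel of the matrix. It defines a modular form of weight at most $j_1(nd+rc_2)=np+O(1)$. Multiplying by forms which do not vanish at~$x$, we obtain a form with the same two properties in every weight $j\ge np+c$.
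\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
For $f\in P_i$ and $g\in P_j$ we have $\mu(fg)\le(i+j)m\le p-3$. By Theorem~\ref{thm:mass}, $\langle f,g\rangle_a$ is $\fp$-integral and
\[
\langle f,g\rangle_a\;\equiv\;\sum_{x\in\Sigma\cap U}f(x)g(x)\mod\fp\,.
\]
By Lemma~\ref{lem:interp}(2), every function on $\Sigma\cap U$ is the restriction of an element of $P_j\otimes\Fb$. This proves the first assertion. The second follows from Lemma~\ref{lem:interp}(1), and the third from Lemma~\ref{lem:interp}(2) applied to~$P_i$. The existence of forms with $k>2nm$ is Proposition~\ref{prop:borch}.
\end{proof}

\begin{corollary}\label{cor:all}
Every orthogonal Shimura variety has a finite stratification with the following property. For all large~$p$, the superspecial points on each stratum of positive dimension are cut out, on its cover~$U_W$, by the null vectors modulo~$\fp$ of a Gram matrix of an Atkin scalar product of~$U_W$. Their number on~$U_W$ is the rank of this matrix modulo~$\fp$. Whether a stratum of dimension zero is superspecial depends only on~$p$ modulo~$N$.
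\end{corollary}

\begin{proof}
Take the stratification defined by a form~$\Delta$ with $k>2n\,m(\Delta)$. The quasi-pullbacks~$\Delta_W$ satisfy the same inequality, so Theorem~\ref{thm:gram} applies to every~$M_W$ of positive dimension. The last assertion is Lemma~\ref{lem:ssp}.
\end{proof}

\begin{remark}
Call $f\in P_i\otimes K$ an \emph{Atkin polynomial of degree~$i$} if it is orthogonal to~$P_{i-1}$ for~$\langle\,,\rangle_a$. Suppose that $(i-1)k\ge np+c$ and $(2i-1)m\le p-3$. Then Theorem~\ref{thm:gram}(1) shows that every $\fp$-integral Atkin polynomial of degree~$i$ vanishes modulo~$\fp$ at all superspecial points of~$U$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Elliptic curves, Hilbert modular surfaces and K3 surfaces}

Let $M=Y(3)$, over $\Z[\zeta_3,1/6]$, and let $\Delta=\Delta_{12}$. Here~$\omega$ is the square of the Hodge bundle, so $k=6$, and~$D$ is empty. The four cusps have width three, and each contributes~$\frac14\psi_A(f)$ in~\eqref{eq:cusp} for $f\in\Z[J]$. Dividing by $|\mathrm{SL}_2(\F_3)|=24$ gives~\eqref{eq:ell}. If instead we remove the points with $J=1728$, the mass of the remaining supersingular curves is congruent to $-\frac1{24}-\frac18\bigl(1-\leg{-1}\bigr)$. This shows the dependence on~$a$.

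On a Hilbert modular surface the special divisors are the unions of Hirzebruch--Zagier curves. The superspecial points are the common zeros of the two partial Hasse invariants. Corollary~\ref{cor:all} describes them on the whole surface, for both split and inert primes, whereas~\cite{BL} describes those which lie on a given curve of genus zero.

For $n=19$, the moduli spaces of polarized K3 surfaces with level structure are open in orthogonal Shimura varieties, up to finite \'etale covers~\cite{MP2}. The superspecial points correspond to the K3 surfaces of Artin invariant one~\cite{Og}.

\subsection{Curves of genus two}\label{sec:g2}

Write a point of the Siegel upper half-space as $\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$, and normalize
\[
\chi=(2\pi iz)^2\Delta_{12}(\tau_1)\Delta_{12}(\tau_2)+O(z^4)\,.
\]
Let~$\CT$ denote the constant term. For $f\in\Q[\mathsf M_2]$ put
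\[
\partial f=\CT_u\CT_t\;f(\tau_t)\Bigl(1+\frac t{10}\,\frac{\partial}{\partial t}\log\chi(\tau_t)\Bigr)\,,\qquad\tau_t=\begin{pmatrix}\tau_1+tu&t\\t&\tau_2+t/u\end{pmatrix}.
\]
We show below that~$\partial f$ is a polynomial over~$\Q$ in $J_1=J(\tau_1)$ and $J_2=J(\tau_2)$. Applying Atkin's functional in each variable, we define
\begin{equation}\label{eq:psi2}
\psi(f)=\tfrac56\,(\psi_A\otimes\psi_A)(\partial f)\,.
\end{equation}
Since $\partial1=6/5$, we have $\psi(1)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:g2}]
Let~$\cM$ be the Siegel threefold of level~$3$ over $\Z[\zeta_3,1/30]$. It belongs to the split quadratic space of signature~$(3,2)$, and facts (A)--(C) hold over this ring. In every fiber the divisor of~$\chi$ is twice the locus~$D$ of products of elliptic curves~\cite{Ig79}. This locus is a disjoint union of copies of $Y(3)\times Y(3)$. Each is of the form~$\cM_W$, where~$W$ is spanned by a vector with $Q(\delta)=1$ and $\det W^\perp$ is a square. So $k=10$ and $m=2$, and the proof of~\eqref{eq:rec} requires no further primes to be inverted.

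The entries of~$\tau$, translated to a given point, are period coordinates, with $Q=z^2-\tau_1\tau_2$. The isotropic directions transverse to~$D$ are those of the curves~$\tau_t$. Taking~$\CT_u$ is the operation~$\natural$, and~$L_{0,a}$ is the identity because $\dim W=1$. Hence $\partial_{W,a}f=\partial f$ for every~$a$. By Lemma~\ref{lem:local}(1) this function is invariant under $\mathrm{SL}_2(\Z)\times\mathrm{SL}_2(\Z)$, so it is a polynomial in~$J_1$ and~$J_2$. Its $q$-expansion is rational, as one sees by using~$2\pi it$ in place of~$t$. It is $p$-integral if $f\in P_i$ and $2i\le p-3$.

Divide~\eqref{eq:rec} by the order of $G=\mathrm{Sp}_4(\F_3)$, which is prime to~$p$. We get
\[
\sum_C\frac{f(C)}{|\Aut C|}=-\frac12\sum_{E_1,E_2}\frac{\partial f\bigl(J(E_1),J(E_2)\bigr)}{|\Aut E_1|\,|\Aut E_2|}\,,
\]
where~$C$ runs over the superspecial curves and $E_1,E_2$ over the supersingular elliptic curves. By~\eqref{eq:ell}, the right side is congruent to $-\frac1{1152}\cdot\frac65\psi(f)=-\psi(f)/960$. This proves~(1).

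For~(2), put $i=\lceil p/9\rceil$ and $j=\lceil p/3\rceil$. For large~$p$ we have $2(i+j)\le p-3$, while $10i-p$ and $10j-3p$ exceed any given constant. Averaging Lemma~\ref{lem:interp}(2) over~$G$ shows that $P_j\otimes\Fb$ restricts onto all functions on the set of superspecial curves. By~(1), the functions in the statement are therefore exactly the elements of~$P_i$ which vanish on this set.

It remains to find such a function which is non-zero at a given curve~$C$ that is not superspecial. Let $x\in\cM(\Fb)$ lie above~$C$. By Lemma~\ref{lem:interp}(1) there is a form of weight~$p+O(1)$ which vanishes on~$\Sigma$ and not at~$x$. Multiply it by a form which is non-zero at~$x$ and zero at the other points of the orbit~$Gx$, so that the product has weight~$10i$. Divide by~$\chi^i$ and sum over~$G$. The result lies in $P_i\otimes\Fb$, vanishes at every superspecial curve, and is non-zero at~$C$. Since the superspecial locus is defined over~$\F_p$, some element of~$P_i$ has the same properties.
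\end{proof}

We end with the first non-trivial moment. Let $f=E_4E_6/\chi$, where~$E_4$ and~$E_6$ are the Siegel Eisenstein series. In terms of the Igusa--Clebsch invariants~\cite{Ig67},
\[
f=2^7\,I_4(I_2I_4-3I_6)/I_{10}\,.
\]
Put $\zeta=2\pi iz$, write~$e_k$ for the elliptic Eisenstein series, and let a prime denote~$q\,d/dq$. The expansions along the diagonal are
\[
\begin{aligned}
E_k&=e_k(\tau_1)e_k(\tau_2)+\tfrac1k\,e_k'(\tau_1)e_k'(\tau_2)\,\zeta^2+O(\zeta^4)\qquad(k=4,6)\,,\\
\chi&=\zeta^2\Delta_{12}(\tau_1)\Delta_{12}(\tau_2)\bigl(1+\tfrac1{12}\,e_2(\tau_1)e_2(\tau_2)\,\zeta^2+O(\zeta^4)\bigr)\,.
\end{aligned}
\]
By Ramanujan's differential equations the terms of~$\partial f$ involving~$e_2$ cancel, and one finds
\[
\tfrac56\,\partial f=\tfrac{55}{72}J_1J_2-528(J_1+J_2)+414720\,.
\]
Since $\psi_A(J)=720$, this gives $\psi(f)=50400$. Hence, for every $p\ge7$,
\[
\sum_{C\text{ superspecial}}\frac{f(C)}{|\Aut C|}\;\equiv\;-\frac{105}2\mod p\,.
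\]
This can be compared with the superspecial curves in small characteristic, which are classified in~\cite{IKO}.
\begin{itemize}[wide=0pt]
\item For $p=11$ the curves are $y^2=x^6+1$ and $y^2=x^6+x^3+5$, with~$24$ and~$12$ automorphisms. Both have $f=9$, and
\[
\tfrac9{24}+\tfrac9{12}\equiv8\equiv-\tfrac{105}2\mod11\,.
\]
\item For $p=13$ the curves are $y^2=x^5-x$, $y^2=x^6+x^3+2$ and $y^2=x^5+x^3+8x$, with~$48$, $12$ and~$8$ automorphisms. The values of~$f$ are $4$, $1$ and~$12$, and
\[
\tfrac4{48}+\tfrac1{12}+\tfrac{12}8\equiv6\equiv-\tfrac{105}2\mod13\,.
\]
\end{itemize}

\end{document}
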